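\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathrm{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\RMI}{\mathrm{RMI}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Multi-task Peer Prediction against Arbitrary Strategies:\\ The Optimal Rate of Dominant Truthfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-task peer prediction pays two participants for their answers to $T$ subjective $C$-choice questions, without ground truth. The known dominantly truthful mechanisms assume that the tasks are i.i.d.\ and that the peer answers every task by the same memoryless rule. We drop both assumptions, and keep only that each participant sees her signals in a private random order. We then determine how close truth-telling can come to being a dominant strategy. We give
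\begin{itemize}
\item a prior-independent mechanism with non-negative payments in which no lie gains more than $e^{-\Omega(T)}$, whatever the tasks are and whatever the peer does;
\item the optimal exponent: among mechanisms with payments in $[0,1]$ that offer a constant reward for honesty under a signal distribution $U$, the smallest possible gain from lying is $\exp(-T\cdot\RMI(U)+o(T))$.
\end{itemize}
The exponent is an information measure that we call \emph{Residual Mutual Information}: $\RMI(X;Y)$ is the minimum of $I(X;Y\mid Z)$ over all $Z$ with at most $C-1$ values. For binary questions it is Shannon's mutual information. When it vanishes on a dependent distribution, the optimal gain is $1/T$ up to a logarithmic factor. No non-trivial mechanism makes the gain zero. We also show that an exponentially small gain is compatible with exact dominant truthfulness in the classical model.
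\end{abstract}

\section{Introduction}

A platform that wants to know which of a chatbot's answers are helpful hands the same batch to two raters. It cannot check their ratings, so it can only pay them by comparing their reports. Peer prediction \cite{MRZ} studies how to do this so that honesty pays. The strongest goal is dominant truthfulness: a rater should have no reason to lie, no matter what her peer does.

Kong and Schoenebeck \cite{KS} approach this goal by paying the mutual information between the reports. Kong's Determinant Mutual Information (DMI) \cite{K20} and Volume Mutual Information (VMI) \cite{K22} implement the idea with finitely many tasks. These guarantees rest on two assumptions. The tasks must be i.i.d., and the strategies must be \emph{consistent}, meaning that one randomized rule is applied to each task independently. Both can fail. A curated batch is not i.i.d., and a grader who gives top marks to exactly a fifth of the batch is not consistent. Frongillo \cite{F26} showed that DMI resists every deviation as long as the peer is consistent, and that its dominance fails otherwise.

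This paper asks what any mechanism can guarantee against an unrestricted peer. Call the largest expected gain from lying, over all task distributions and all strategies of both participants, the \emph{regret} of a mechanism. We obtain three results.
\begin{itemize}
\item \textbf{A mechanism with exponentially small regret} (Theorem~\ref{thm:mech}). Truth-telling is also the best-paid strategy profile, up to an exponentially small error. It is an \emph{exact} best response unless the participant is exponentially confident that the answers carry little information.
\item \textbf{The optimal regret} (Theorem~\ref{thm:opt}). If payments lie in $[0,1]$ and honesty earns a constant reward under the distribution $U$ of $(X,Y)$, the least possible regret is
\[
e^{-T\cdot\RMI(U)+o(T)},\qquad \RMI(U)=\min_{Z\text{ with at most }C-1\text{ values}} I(X;Y\mid Z).
\]
If $U$ is dependent but $\RMI(U)=0$, the least regret lies between $\Omega(1/(T\ln T))$ and $O(1/T)$.
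\item \textbf{Compatibility with the classical guarantee} (Theorem~\ref{thm:both}). Every VMI with a continuous density can be approximated by a mechanism that has exponentially small regret and is still exactly dominantly truthful for i.i.d.\ tasks and consistent strategies.
\end{itemize}

The difficulty is that on a finite batch a random lie can create correlation by chance, so the data processing inequality fails. Our main tool is a version of that inequality which is exact on informative batches. For a slight perturbation $G$ of $\RMI$, the quantity $e^{TG}$ falls in expectation under every lie that is not a relabeling, even a lie on one task. Paying a concave function of $e^{T(G-r)}$, for a threshold $r$, confines all profitable lies to batches where the payment is exponentially small.

The lower bound explains the number $C-1$. One unused answer can serve as a buffer, and a chain of $O(T\ln T)$ deviations through this buffer sorts the tasks into any $C-1$ classes. Information that $C-1$ classes explain is therefore cheap to fake. The rest can be faked only by luck, with probability about $e^{-T\cdot\RMI}$.

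\subsection{Related Work}

Dasgupta and Ghosh \cite{DG} introduced the multi-task setting, and Shnayder et al.\ \cite{SAFP} extended it beyond binary signals. Schoenebeck and Yu \cite{SY} obtain approximate guarantees by learning a scoring function from i.i.d.\ tasks. Estimation bias is a known obstacle to paying mutual information directly \cite{ZXPS}. DMI and VMI avoid it through unbiased estimators of polynomials.

The limits of that approach are now well understood. Aznag et al.\ \cite{A26} show that DMI is the only choice for binary signals and four or five tasks. Kong \cite{K26} shows that every information-monotone polynomial that vanishes on independent distributions is divisible by $(\det U)^2$. Her proof moves mass through an empty row. Our sorting argument (Lemma~\ref{lem:sort}) is a discrete and quantitative counterpart of that idea.

The closest work concerns strategies that depend on the whole batch. Zhang and Schoenebeck \cite{ZS} introduce them, and design mechanisms in which truth-telling remains an equilibrium, or a best-paid one. Frongillo \cite{F26} proves that truth-telling is a best response in DMI against any consistent peer. Both papers assume i.i.d.\ tasks, and neither obtains dominance against an unrestricted peer. Frongillo's counterexample to dominance uses a task order that the participants share. We show that exact dominance fails for every non-trivial mechanism even with private orders, and we find the best substitute.

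The optimization that defines $\RMI$ is classical. It is non-negative matrix factorization under KL loss \cite{LS}, and it is related to non-negative rank \cite{CR} and to Wyner's common information \cite{W}. The statistic $e^{T\cdot\RMI}$ is a generalized likelihood ratio of the kind studied by Hoeffding \cite{H}. What is new here is its behavior under strategic misreporting, and its role as the optimal exponent.

\subsection{Multi-task Peer Prediction with Arbitrary Strategies}

\paragraph{Tasks and strategies} Alice and Bob answer $T$ tasks with choices in $[C]$, where $C\ge2$. Task $t$ carries a signal $x_t$ for Alice and a signal $y_t$ for Bob. The $2T$ signals may have \emph{any} joint law. Each participant receives her signals as a list in a uniformly random order, drawn independently of everything else, and learns nothing more about the tasks. A \emph{strategy} is any randomized map from this list to a list of $T$ reports.

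Private orders are already part of the paradigm in \cite{K22}, and they cannot be dispensed with. If the order is common, Bob can fix any report vector, and dominance forces Alice's payment to be independent of her own reports.

\paragraph{Mechanisms} A \emph{table} is a $C\times C$ matrix $M$ of non-negative integers with total $T$. The entry $M(a,y)$ counts the tasks on which Alice says $a$ and Bob says $y$. A mechanism pays Alice $P(M)$ and pays Bob $P(M^\top)$. We state all results for Alice. With more participants, one can average $P$ over the peers.

Our lower bounds use only i.i.d.\ tasks. In that case, any payment rule gives the same expected payments as its average over all permutations of the tasks. So the lower bounds also cover randomized rules and rules that depend on more than the table.

\begin{definition}[Regret]
The regret $\reg(P)$ is the supremum of Alice's expected gain over truth-telling, conditional on the list she sees. The supremum is over all laws of the signals, all strategies of Bob, all lists she may see and all lists she may report.
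\end{definition}

A \emph{pattern} for a table $M$ is a $C\times C$ non-negative integer matrix $N$ with the same row sums as $M$. Let $M^N$ be the random table obtained as follows: for each $a$, split the tasks in row $a$ uniformly at random into groups of sizes $N(a,1),\dots,N(a,C)$, and move group $b$ to row $b$. The \emph{size} of the lie is
\[
j(N)=T-\sum_b\max_a N(a,b).
\]
If all $C$ signals occur, then $j(N)=0$ exactly when $N$ permutes the labels.

\begin{lemma}\label{lem:reg}
$\reg(P)=\max_{M,N}\big(\E\,P(M^N)-P(M)\big)$. The maximum is attained with i.i.d.\ tasks.
\end{lemma}
\begin{proof}
Condition on all signals, on Bob's reports, and on the lists that Alice sees and reports. These fix the table $M$ of her signals against his reports, and the pattern $N$ of her signals against her reports. Her order is still uniform within each signal class, so the reported table is distributed as $M^N$. This gives ``$\le$''. Conversely, let $x_t=y_t$ be i.i.d.\ uniform. When the signal counts equal the row sums of $M$, Bob can report so as to create $M$, and Alice can play $N$.
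\end{proof}

We call a mechanism \emph{classically dominant} if it is dominantly truthful in the sense of \cite{K20,K22}. That is, with i.i.d.\ tasks and consistent strategies, truth-telling is always optimal, and against an honest peer it strictly beats uninformative strategies whenever the prior is non-singular.

\paragraph{Notation and standard facts} Logarithms are natural, and $h$ is the binary entropy. Joint distributions are $C\times C$ matrices whose rows belong to Alice. A consistent strategy is a column-stochastic matrix $S$, and it turns $U$ into $SU$. We write $I(U)$ for Shannon mutual information. We use Fano's inequality, the bounds $\frac12\|p-q\|_1^2\le\KL(p\|q)\le\sum_i(p_i-q_i)^2/q_i$, and two facts from the method of types \cite[Chapter 11]{CT}.
\begin{itemize}
\item The number of length-$n$ sequences over $[C]$ with a given empirical distribution $p$ lies between $(n+1)^{-C}e^{nH(p)}$ and $e^{nH(p)}$.
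\item The probability that $T$ i.i.d.\ draws from $V$ give the table $M$ is at least $(T+1)^{-C^2}e^{-T\,\KL(M/T\|V)}$.
\end{itemize}

\section{Residual Mutual Information}

This section defines the measure, states its data processing inequality on a finite batch, and derives the mechanism.

\subsection{Distance to a Floor}

Let $\cL$ be the set of mixtures of at most $C-1$ product distributions. It is compact and consists of singular matrices. It contains every distribution with a zero row, and it is closed under $V\mapsto SV$ and under transposition.

\begin{definition}[Floor, Residual Mutual Information]
A \emph{floor} is a closed set $F\supseteq\cL$ of joint distributions such that $SV\in F$ whenever $V\in F$ and $S$ is column-stochastic. Define
\[
D_F(U)=\min_{V\in F}\KL(U\|V),\qquad \RMI(U)=D_{\cL}(U).
\]
\end{definition}

Thus $0\le D_F\le\RMI\le I\le\ln C$. For $C=2$ we have $\RMI=I$. For every $C$, $\RMI(U)>0$ if $U$ is non-singular. The converse is false.

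\begin{example}
Let $C=4$, let $X$ be uniform on $\mathbb Z_4$, and let $Y$ be $X$ or $X+1$ with equal probability. The matrix is singular, so DMI and every VMI vanish on it. A product distribution inside its support covers at most two of the eight cells. Hence three of them cannot produce it, and $\RMI>0$.
\end{example}

If $U$ has marginals $p,q$ and $\theta\in(0,1/4]$, define the smoothed distribution
\[
U^\theta=(1-\theta)U+\theta\,pq^\top .
\]
It arises by resampling either variable from its own marginal with probability $\theta$.

\begin{lemma}\label{lem:basic}
Let $F$ be a floor and let $(X,Y)\sim U$.
\begin{enumerate}
\item[(a)] $\RMI(U)=\min I(X;Y\mid Z)$ over all $Z$ with at most $C-1$ values. In particular, $\RMI$ is continuous.
\item[(b)] For any $\hat X\in[C]$ jointly distributed with $(X,Y)$, we have $D_F(U_{\hat X,Y})\le D_F(U)+I(\hat X;Y\mid X)$. In particular, $D_F(SU)\le D_F(U)$.
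\item[(c)] If $\RMI(U)\ge\theta$, then every row sum and column sum of $U$ is at least $\theta^2/4$, and the laws of $Y$ given distinct values of $X$ are at $\ell_1$ distance at least $\theta$.
\item[(d)] $\RMI(U)-h(\theta)-\theta\ln C\le\RMI(U^\theta)\le\RMI(U)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:more}.

\subsection{Data Processing on a Finite Batch}

The measure $D_F$ need not decrease strictly under every lie, so we add a small multiple of Shannon information. Define
\[
G_F(U)=(1-2\theta)\,D_F(U^\theta)+\theta\, I(U^\theta).
\]
This function is invariant under permutations of the rows. Put $\kappa=\theta^3/32$ and $A_T=(T+1)^{2C^3}$, and assume
\begin{equation}\label{eq:T}
T/\ln(T+1)\ \ge\ 5\cdot10^4\,C^3\theta^{-11}.
\end{equation}

\begin{theorem}\label{thm:dpi}
Let $F$ be a floor and assume \eqref{eq:T}. For every table $M$ and pattern $N$,
\[
\E\exp\Big(T\big(G_F(M^N/T)-G_F(M/T)\big)\Big)\le
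\begin{cases}
e^{-\kappa j(N)}&\text{if }D_F\big((M/T)^\theta\big)\ge\theta,\\
A_T&\text{always.}
\end{cases}
\]
\end{theorem}

\paragraph{Proof outline for Theorem~\ref{thm:dpi}} By Lemma~\ref{lem:basic}(b), a lie gains at most the chance correlation $I(\hat X;Y\mid X)$. The method of types bounds the exponential moment of this gain by $A_T$. For large lies, the Shannon term loses enough to absorb that factor. For small lies no such factor is affordable. There we use the first-order optimality of the point of $F$ nearest to the smoothed table. It shows that each misreported task multiplies $e^{TD_F}$ by at most $1$ on average, up to second-order terms, and the Shannon term supplies a strict loss. The full proof is in Appendix~\ref{app:dpi}.

\medskip
Given a threshold $r>0$, define the \emph{evidence} in a table as
\[
\Lambda_F(M)=\exp\big(T(G_F(M/T)-r)\big).
\]

\begin{corollary}\label{cor:concave}
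Assume \eqref{eq:T}. If $\varphi$ is concave, non-decreasing and $\ell$-Lipschitz on $[0,\infty)$, then
\[
\reg(\varphi\circ\Lambda_F)\le \ell\,A_T\,e^{-T(r-\theta-\theta\ln C)}.
\]
\end{corollary}
\begin{proof}
If $D_F((M/T)^\theta)\ge\theta$, then $\E\Lambda_F(M^N)\le\Lambda_F(M)$. Otherwise $G_F(M/T)\le\theta+\theta\ln C$, so $\E\Lambda_F(M^N)\le A_Te^{-T(r-\theta-\theta\ln C)}$. Now apply Jensen's inequality and Lemma~\ref{lem:reg}.
\end{proof}

\subsection{Constructing the RMI-Mechanism}

Fix a threshold $r$ and an accuracy $\eta\le1$ with $0<\eta<r$. Set $\theta=(\eta/(16C))^2$, and take $T$ satisfying \eqref{eq:T}. A number of tasks polynomial in $C/\eta$ is enough.

\paragraph{RMI-Mechanism}
\begin{description}
\item[Report] Each participant sees the $T$ tasks in a private random order and submits one answer per task.
\item[Payment] If the answers form the table $M$, both participants receive
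\[
P(M)=\frac1T\ln\big(1+\Lambda_\cL(M)\big).
\]
\end{description}
The payment is symmetric, $P(M)=P(M^\top)$, because $\cL$, $I$ and the smoothing are symmetric.

\begin{theorem}\label{thm:mech}
Let $\eps=e^{-(r-\eta/2)T}/T$. The RMI-Mechanism has the following properties, for every law of the signals.
\begin{enumerate}
\item[(a)] $P\ge0$, and $P(M)$ is within $\eta$ of $\max\{\RMI(M/T)-r,\,0\}$ for every table $M$.
\item[(b)] $\reg(P)\le\eps$.
\item[(c)] If $\RMI(M/T)\ge\eta$ and $j(N)\ge1$, then $\E P(M^N)<P(M)$. If $\RMI(M/T)\ge r+\eta$, the loss is at least $\kappa j(N)/(2T)$.
\item[(d)] In expectation, no strategy profile pays more than $2\eps$ above the truthful profile, and a strategy that ignores the signals earns at most $2\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $h(\theta)\le2\sqrt\theta$, our choice of $\theta$ gives $h(\theta)+3\theta\ln C\le\eta/4$ and $\theta+\theta\ln C\le\eta/4$. By Lemma~\ref{lem:basic}(d),
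\begin{equation}\label{eq:close}
|G_\cL(U)-\RMI(U)|\le\eta/4\qquad\text{for all }U.
\end{equation}
Condition \eqref{eq:T} gives $\ln A_T\le\eta T/4$ and $(\ln 2)/T\le\eta/4$.

Part (a) follows from \eqref{eq:close} and $0\le\ln(1+e^s)-\max\{s,0\}\le\ln2$. Part (b) is Corollary~\ref{cor:concave} with $\ell=1/T$.

For (c), Lemma~\ref{lem:basic}(d) gives $\RMI((M/T)^\theta)\ge\theta$. Theorem~\ref{thm:dpi} and Jensen's inequality then give
\[
\E P(M^N)\le\tfrac1T\ln\big(1+e^{-\kappa j(N)}\Lambda_\cL(M)\big),
\]
which is less than $P(M)$ if $j(N)\ge1$. If $\RMI(M/T)\ge r+\eta$, then $\ln\Lambda_\cL(M)\ge3\eta T/4\ge\kappa j(N)$. The stated loss follows because $\ln(1+e^s)$ has slope at least $1/2$ for $s\ge0$.

For (d), switch Alice to truth-telling and then switch Bob. Their payments are equal, so each switch lowers the expected payment by at most $\eps$. A strategy that ignores the signals produces a mixture of tables $M^N$ in which $M$ has a single non-empty row. For such $M$ we have $G_\cL(M/T)=0$, so $P(M)\le\eps$ and $\E P(M^N)\le2\eps$.
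\end{proof}

\begin{corollary}[Exact truthfulness]
Let $M$ be the table of Alice's signals against Bob's reports. Suppose that, after seeing her signals, Alice assigns probability at least $e^{-(r-\eta)T}$ to the event $\RMI(M/T)\ge r+\eta$. Then truth-telling is a best response, and it is the only one up to permuting the labels.
\end{corollary}
\begin{proof}
The event is possible only if all $C$ signals occur in her list. Permuting the labels does not change $P$. Any other report has $j(N)\ge1$. By (b) and (c), its expected loss is at least $e^{-(r-\eta)T}\kappa/(2T)-\eps$. This is positive because \eqref{eq:T} implies $\kappa/2>e^{-\eta T/2}$.
\end{proof}

\section{Optimizing the Regret}

A flat payment has no regret, so we must also require that honesty be rewarded.

\paragraph{Optimization Goal} For a table $M$, let $M^\circ$ be the table that results if Alice instead answers $1$ on every task. Write
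\[
\tilde P(M)=P(M)-P(M^\circ).
\]
Let $\E_U$ denote expectation over the table of $T$ i.i.d.\ draws from $U$. Then $\E_U\tilde P$ is Alice's reward for honesty when Bob is honest and the prior is $U$. For $\rho\in(0,1)$, define
\[
\eps^*_T(U,\rho)=\inf\big\{\reg(P):\ 0\le P\le1,\ \ \E_U\tilde P\ge\rho\big\}.
\]

\subsection{A Lower Bound by Sorting}

In this subsection $P$ is any mechanism, $\eps=\reg(P)$, and $B_T=2T(1+\ln T)+2$. Deviations preserve column sums, so $\E\tilde P(M^N)\le\tilde P(M)+\eps$ for all $M$ and $N$. The deviation from $M$ to $M^\circ$ shows that $\tilde P\ge-\eps$.

\begin{lemma}\label{lem:sort}
If the last row of a table $W$ is empty, then $\tilde P(W)\le2\eps T(1+\ln T)$.
\end{lemma}
\begin{proof}
Start from $W^\circ$, where $\tilde P=0$. Repeat the following round until the current table is $W$.
\begin{enumerate}
\item Move one uniformly random task from row $1$ to row $C$. Let $y$ be its column.
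\item If some row $a\in\{2,\dots,C-1\}$ has fewer than $W(a,y)$ tasks in column $y$, move the task from row $C$ to such a row. Otherwise move it back to row $1$.
\end{enumerate}
Row $C$ is empty at the start of each round. So each step has the form $M\mapsto M^N$, with $N$ determined by the current table, and it raises $\tilde P$ by at most $\eps$ in conditional expectation.

Suppose that rows $2,\dots,C-1$ still lack $k$ tasks in total. Since the column sums equal those of $W$, row $1$ holds at least $k$ tasks in columns that lack one. The round therefore places a task with probability at least $k/T$. The expected number of rounds is at most $\sum_{k=1}^T T/k\le T(1+\ln T)$. As $\tilde P$ is bounded, optional stopping gives the claim.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $V\in\cL$ we have $\E_V[\tilde P+\eps]\le\eps B_T$. For every table $M$,
\[
-\eps\ \le\ \tilde P(M)\ \le\ \eps\,B_T\,(T+1)^{C^2}e^{T\cdot\RMI(M/T)}.
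\]
In particular, if $\reg(P)=0$, then Alice's payment does not depend on her reports.
\end{theorem}
\begin{proof}
Write $V=\sum_{z<C}\pi_z\alpha_z\beta_z^\top$. Then $V=SV'$, where $V'$ has rows $\pi_z\beta_z^\top$ and a zero last row, and the first $C-1$ columns of $S$ are the $\alpha_z$. To sample a table from $V$, sample $W$ from $V'$ and apply $S$ to each task independently. Given $W$ and the realized pattern $N$, the result is distributed as $W^N$. Lemma~\ref{lem:sort} now gives $\E_V\tilde P\le2\eps T(1+\ln T)+\eps$, which is the first claim.

Since $\tilde P+\eps\ge0$, it follows that $\Pr_V[M]\,(\tilde P(M)+\eps)\le\eps B_T$. Choose $V\in\cL$ to attain $\RMI(M/T)$. Then $\Pr_V[M]\ge(T+1)^{-C^2}e^{-T\cdot\RMI(M/T)}$, and the second claim follows.
\end{proof}

\subsection{The Optimal Rate}

\begin{theorem}\label{thm:opt}
Let $U$ be a joint distribution with $I(U)>0$, and let $\rho\in(0,1)$.
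\begin{enumerate}
\item[(a)] If $\RMI(U)>0$, then
\[
\lim_{T\to\infty}-\frac1T\ln\eps_T^*(U,\rho)=\RMI(U).
\]
\item[(b)] If $\RMI(U)=0$, then for all large $T$,
\[
\frac{\rho}{2T(1+\ln T)+2}\ \le\ \eps_T^*(U,\rho)\ \le\ \frac{2C^3}{I(U)\,T}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By continuity, $\RMI(M/T)\to\RMI(U)$ in probability. Let $P$ be feasible and let $\zeta>0$. Since $\tilde P\le1$, Theorem~\ref{thm:lower} gives
\[
\rho\le o(1)+\reg(P)\,B_T(T+1)^{C^2}e^{T(\RMI(U)+\zeta)},
\]
where the $o(1)$ term does not depend on $P$. Letting $\zeta\to0$ proves the lower bound on the regret.

For the upper bound, take a small $\eta>0$ and $r=\RMI(U)-\eta$. Choose $\theta$ as in the RMI-Mechanism, and pay $P=\min\{1,\Lambda_\cL\}$. By Corollary~\ref{cor:concave}, $\reg(P)\le e^{-(r-\eta/2)T}$ for large $T$. By \eqref{eq:close}, $P(M)=1$ with probability tending to one, while $P(M^\circ)=e^{-rT}$. So $\E_U\tilde P\to1$. Now let $\eta\to0$.

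(b) Here $U\in\cL$, so the lower bound is the first claim of Theorem~\ref{thm:lower}. For the upper bound, pay $P(M)=\min\{1,\,2I(M/T)/I(U)\}$. Again $\E_U\tilde P\to1$.

Fix $M$ and $N$. Let $u_a$ be the empirical law of Bob's reports in row $a$, and let $\nu_{ab}$ be their empirical law on the group moved from row $a$ to row $b$. By the chain rule,
\[
T\big(I(M^N/T)-I(M/T)\big)\le\sum_{a,b}N(a,b)\,\KL(\nu_{ab}\|u_a).
\]
Under sampling without replacement, $\nu_{ab}(y)$ has mean $u_a(y)$ and variance at most $u_a(y)/N(a,b)$. The quadratic upper bound on $\KL$ shows that each summand has expectation at most $C$. So $I$ rises by at most $C^3/T$ in expectation, and Jensen's inequality finishes the proof.
\end{proof}

The definition of $\eps_T^*$ lets the designer know $U$, but the optimal mechanism uses only a threshold. One threshold $r$ serves all priors with $\RMI(U)\ge r+\eta$ at once.

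The exponent also stays the same if Alice's gain is measured before she sees her signals. In Lemma~\ref{lem:reg}, draw $x_t=y_t$ from the normalized row sums of the maximizing table. Those row sums then occur with probability at least $(T+1)^{-C}$.

\subsection{Keeping Classical Dominance}

A designer may prefer another measure, for instance a VMI chosen to encourage effort as in \cite{K22}. She may also want to keep the exact classical guarantee. Both are possible.

\begin{theorem}\label{thm:both}
Let $f$ be a continuous function of joint distributions that vanishes on $\cL$ and satisfies $f(SU)\le f(U)$ for all $U$ and all column-stochastic $S$. For every $\eta>0$ there is $c>0$ such that, for all large $T$, some mechanism $P$ satisfies
\[
\max_M|P(M)-f(M/T)|\le\eta,\qquad\reg(P)\le e^{-cT}.
\]
If $f$ vanishes on all singular distributions, then $P$ can also be made classically dominant.
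\end{theorem}

The proof is in Appendix~\ref{app:more}. It applies Corollary~\ref{cor:concave} to the sublevel sets of $f$, and then adds an exponentially small correction built from DMI. The last case includes every VMI with a continuous density \cite{K22}.

For measures that vanish on independent distributions, both vanishing conditions are needed. The first follows from Theorem~\ref{thm:lower} as $\eta\to0$, and the second from Kong's divisibility theorem \cite{K26}, for mechanisms whose expected payment on independent reports is zero.

\section{Conclusion and Discussion}

Against an unrestricted peer, exact dominant truthfulness is impossible, but the gain from lying can be made exponentially small without any distributional assumption on the tasks. The best exponent is the information that remains after conditioning on $C-1$ latent classes. For yes/no questions, this gives Shannon's mutual information an operational meaning in peer prediction.

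Several questions remain. The requirement \eqref{eq:T} is polynomial but far too large for practical batches, and we have not tried to optimize it. Evaluating $\RMI$ is a non-convex problem, and we give no efficient algorithm for growing $C$. We have not determined the best exponent among classically dominant mechanisms, and a logarithmic gap remains in Theorem~\ref{thm:opt}(b). Finally, participants who can recognize tasks by features other than their signals fall outside our model, as they fall outside the classical one.

\appendix

\section{Proof of Theorem~\ref{thm:dpi}}\label{app:dpi}

Write $U=M/T$, $\hat U=M^N/T$, $j=j(N)$ and $\Delta=T(G_F(\hat U)-G_F(U))$. Let $p,q$ be the marginals of $U$, and define the channel
\[
K(y,y')=(1-\theta)\mathbf 1[y=y']+\theta q(y').
\]
Alice cannot change $q$. Hence $W:=U^\theta=UK$ and $\hat W:=\hat U^\theta=\hat UK$. Let $w_a$ be row $a$ of $W$ normalized to sum to one, and define $\hat w_b$ from $\hat W$ in the same way.

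\paragraph{Part 1: The bound that always holds} Fix a realization of the deviation. Let $(X,\hat X,Y)$ be Alice's signal, Alice's report and Bob's report on a uniformly random task. Let $Y'$ be $Y$ passed through $K$. Then $(X,Y')\sim W$ and $(\hat X,Y')\sim\hat W$. Put
\[
\Gamma=T\,I(\hat X;Y\mid X),\qquad\Gamma_1=T\,I(\hat X;Y'\mid X),\qquad\Gamma_2=T\,I(X;Y'\mid\hat X).
\]
Data processing gives $\Gamma_1\le\Gamma$. Lemma~\ref{lem:basic}(b) gives $T(D_F(\hat W)-D_F(W))\le\Gamma_1$. The chain rule gives $T(I(\hat W)-I(W))=\Gamma_1-\Gamma_2$. Therefore
\begin{equation}\label{eq:delta}
\Delta\le(1-2\theta)\Gamma_1+\theta(\Gamma_1-\Gamma_2)\le\Gamma-\theta(\Gamma_1+\Gamma_2).
\end{equation}

The deviation is uniform over all report assignments with pattern $N$. There are at least $(T+1)^{-C^2}e^{TH(\hat X\mid X)}$ of these. At most $e^{TH(\hat X\mid X,Y)}$ of them produce a given law of $(X,\hat X,Y)$. So each such law has probability at most $(T+1)^{C^2}e^{-\Gamma}$. There are at most $(T+1)^{C^3}$ laws, so
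\begin{equation}\label{eq:moment}
\E e^{\Gamma}\le(T+1)^{C^3+C^2}\le A_T.
\end{equation}
With \eqref{eq:delta}, this proves $\E e^\Delta\le A_T$.

From now on assume $D_F(W)\ge\theta$, and put $\mu=\theta^2/4$. Since $\RMI(W)\ge D_F(W)$ and $W$ has marginals $p,q$, Lemma~\ref{lem:basic}(c) gives
\begin{equation}\label{eq:sep}
p_a\ge\mu,\qquad q_y\ge\mu,\qquad W(a,y)\ge\theta\mu^2,\qquad\|w_a-w_b\|_1\ge\theta\quad(a\ne b).
\end{equation}

\paragraph{Part 2: Large lies} Suppose $j\ge\theta^8T/768$. Let $\nu_{ab}$ be the law of $Y'$ given $X=a$ and $\hat X=b$. Pinsker's inequality and the triangle inequality give
\[
\Gamma_1+\Gamma_2=\sum_{a,b}N(a,b)\big[\KL(\nu_{ab}\|w_a)+\KL(\nu_{ab}\|\hat w_b)\big]\ge\frac14\sum_{a,b}N(a,b)\,\|w_a-\hat w_b\|_1^2,
\]
where the sums range over pairs with $N(a,b)>0$. By \eqref{eq:sep}, for each $b$ at most one $a$ has $\|w_a-\hat w_b\|_1<\theta/2$. The remaining pairs account for at least $j$ tasks. Thus $\Gamma_1+\Gamma_2\ge\theta^2j/16$ in every realization. By \eqref{eq:delta} and \eqref{eq:moment},
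\[
\E e^\Delta\le A_T\,e^{-\theta^3j/16}.
\]
Condition \eqref{eq:T} gives $\ln A_T\le\theta^{11}T/24576\le\theta^3j/32$. Hence $\E e^\Delta\le e^{-\kappa j}$.

\paragraph{Part 3: Small lies} Suppose $j<\theta^8T/768$, so that $j\le\mu T/2$. For each report $b$, choose a signal $a(b)$ that maximizes $N(a,b)$. Then $j$ counts the tasks whose signal differs from $a(\text{report})$. Every signal occurs at least $\mu T>j$ times, so $a(\cdot)$ is onto, and hence a permutation. Since $G_F$ is invariant under row permutations, we may assume that $a(b)=b$. Then exactly $j$ tasks are misreported.

\emph{First-order optimality.} Let $V\in F$ attain $D_F(W)$. Since $W$ is positive and the divergence is finite, $V$ is positive. Put $R(a,y)=W(a,y)/V(a,y)$. For $a\ne b$, moving a fraction $s$ of row $a$ of $V$ into row $b$ keeps $V$ in $F$. So the derivative of $\KL(W\|\cdot)$ along this path is non-negative at $s=0$:
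\[
p_a-\sum_yV(a,y)R(b,y)\ge0.
\]
Equivalently,
\begin{equation}\label{eq:foc}
\sum_y w_a(y)\,\frac{R(b,y)}{R(a,y)}\le1.
\end{equation}
Define
\[
\psi_{ab}(y)=\Big(\frac{R(b,y)}{R(a,y)}\Big)^{1-2\theta}\Big(\frac{w_b(y)}{w_a(y)}\Big)^{\theta}.
\]
Let $\beta=\sum_y\sqrt{w_a(y)w_b(y)}$. Cauchy--Schwarz gives $\|w_a-w_b\|_1^2\le4(1-\beta^2)$, so $\beta^2\le1-\theta^2/4$ by \eqref{eq:sep}. H\"older's inequality with exponents $1/(1-2\theta)$ and $1/(2\theta)$, together with \eqref{eq:foc}, yields
\begin{equation}\label{eq:one}
\sum_yw_a(y)\,\psi_{ab}(y)\le\beta^{2\theta}\le e^{-\theta^3/4}.
\end{equation}

\emph{Linearization.} For any positive distribution $V'$ we have the identity
\[
\KL(\hat W\|V')=\KL(W\|V')+\big\langle\hat W-W,\ \ln(W/V')\big\rangle+\KL(\hat W\|W).
\]
Apply it with $V'=V$ to bound $D_F(\hat W)$ from above, and with $V'=pq^\top$ to bound $I(\hat W)$ from above. Since $\|\hat W-W\|_1\le2j/T$, \eqref{eq:sep} gives $\KL(\hat W\|W)\le4j^2/(T^2\theta\mu^2)$.

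Write $(a_t,b_t,c_t)$ for Alice's signal, Alice's report and Bob's report on task $t$. Using $\hat W-W=(\hat U-U)K$, we obtain
\[
\Delta\le\sum_{t\text{ misreported}}\ \sum_yK(c_t,y)\ln\psi_{a_tb_t}(y)+\frac{4j^2}{T\theta\mu^2}.
\]
By Jensen's inequality,
\begin{equation}\label{eq:prod}
e^\Delta\le\exp\Big(\frac{4j^2}{T\theta\mu^2}\Big)\prod_{t\text{ misreported}}\ \sum_yK(c_t,y)\,\psi_{a_tb_t}(y).
\end{equation}

\emph{Averaging.} If $t$ is uniform among the tasks with signal $a$, the mean of $K(c_t,\cdot)$ is $w_a$. So if the misreported tasks were drawn independently and with replacement from their rows, \eqref{eq:one} would bound the expectation of the product in \eqref{eq:prod} by $e^{-\theta^3j/4}$.

In fact they are drawn without replacement. Suppose row $a$ has $n_a\ge\mu T$ tasks, of which $j_a$ are misreported. Each ordered choice of these $j_a$ tasks has probability at most
\[
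(n_a-j)^{-j_a}\le n_a^{-j_a}\exp\big(2jj_a/(\mu T)\big).
\]
The rows are independent and all factors are non-negative. So the true expectation is larger by a factor of at most $\exp(2j^2/(\mu T))$. Since $2/\mu+4/(\theta\mu^2)\le96/\theta^5$, we conclude that
\[
\E e^\Delta\le\exp\Big(-\frac{\theta^3j}4+\frac{96j^2}{\theta^5T}\Big)\le e^{-\theta^3j/8}\le e^{-\kappa j}.\tag*{\qedsymbol}
\]

\section{Additional Proofs}\label{app:more}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) Let $Q$ be a law of $(X,Y,Z)$ that extends $U$, with $Z\in[C-1]$. Let $V$ be a law of the same variables under which $X$ and $Y$ are independent given $Z$. For fixed $Q$, the minimum of $\KL(Q\|V)$ over $V$ is $I(X;Y\mid Z)$. For fixed $V$, the minimum over $Q$ is $\KL(U\|V_{X,Y})$. Minimizing in the two orders gives the formula. Continuity follows because $I(X;Y\mid Z)$ is jointly continuous in $U$ and in the channel from $(X,Y)$ to $Z$, and these channels form a compact set.

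(b) Let $V$ attain $D_F(U)$, and let $S(b,a)=\Pr[\hat X=b\mid X=a]$, chosen arbitrarily if $\Pr[X=a]=0$. The divergence between the law of $(X,\hat X,Y)$ and the law $V(a,y)S(b,a)$ equals $D_F(U)+I(\hat X;Y\mid X)$. Dropping the first coordinate can only decrease it. The second law then becomes $SV$, which lies in $F$.

(c) Fix $a\ne b$, and let $Z$ be $X$ with these two values merged. By (a), $I(X;Y\mid Z)\ge\theta$. First, with $p_a=\Pr[X=a]$,
\[
I(X;Y\mid Z)\le H(X\mid Z)\le h(p_a)\le2\sqrt{p_a}.
\]
This bounds the row sums, and symmetry bounds the column sums. Next, let $u_a,u_b$ be the two conditional laws of $Y$. Put $\lambda=p_a/(p_a+p_b)$ and $m=\lambda u_a+(1-\lambda)u_b$. Then
\begin{align*}
I(X;Y\mid Z)&\le\lambda\KL(u_a\|m)+(1-\lambda)\KL(u_b\|m)\\
&\le\sum_{y:\,m(y)>0}\frac{\lambda(1-\lambda)(u_a(y)-u_b(y))^2}{m(y)}\le\|u_a-u_b\|_1,
\end{align*}
because $\lambda(1-\lambda)|u_a(y)-u_b(y)|\le m(y)$.

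(d) The upper bound follows from (b). For the lower bound, couple $(X,Y')\sim U^\theta$ with $(X,Y)$ so that $\Pr[Y'\ne Y]\le\theta$. Let $Z$ be optimal in (a) for $(X,Y')$. Then $I(X;Y\mid Z)\le I(X;Y'\mid Z)+H(Y\mid Y')$, and Fano's inequality gives $H(Y\mid Y')\le h(\theta)+\theta\ln C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:both}]
\emph{Step 1: Paying $f$.} A constant strategy maps every distribution into $\cL$, so $f\ge0$. Let $\zeta=\eta/4$ and $m=\lceil\max f/\zeta\rceil+1$. The sets $F_i=\{f\le i\zeta\}$, for $1\le i\le m$, are floors. Choose $\delta\in(0,1]$ such that $\|U-U'\|_1\le\delta$ implies $|f(U)-f(U')|<\zeta$. Put $r=\delta^2/16$, and choose $\theta\le\delta/4$ with $\theta+\theta\ln C\le r/2$.

If $f(U)\le i\zeta$, then $U^\theta\in F_i$, so $G_{F_i}(U)\le r/2$. If $f(U)\ge(i+1)\zeta$, then $U^\theta$ is at $\ell_1$ distance at least $\delta/2$ from $F_i$, so Pinsker's inequality gives $G_{F_i}(U)\ge r$. Define
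\[
Q_T=\zeta\sum_{i=1}^m\min\{1,\Lambda_{F_i}\}.
\]
Then $0\le Q_T\le m\zeta$ and
\[
f(M/T)-2\zeta\le Q_T(M)\le f(M/T)+m\zeta e^{-rT/2}.
\]
Moreover, $Q_T(M)\le m\zeta e^{-rT/2}$ whenever $f(M/T)\le\zeta$. For large $T$, Corollary~\ref{cor:concave} gives $\reg(Q_T)\le\eps_T:=m\zeta A_Te^{-rT/2}$. This proves the first claim.

\emph{Step 2: The correction.} Now suppose that $f$ vanishes on all singular distributions. By compactness, there is $\delta_0\in(0,1)$ such that $|\det U|\le2\delta_0$ implies $f(U)\le\zeta$. Let $k=\lfloor\lambda T\rfloor$ and $n=T-2Ck$. Choose the constant $\lambda>0$ so small that $n\ge T/2$, that $2^k\le e^{rn/4}$, and that deleting up to $2Ck$ tasks changes the determinant of the normalized table by at most $\delta_0/2$ and its $f$-value by at most $\zeta$.

Split the tasks uniformly at random into a main block of size $n$, with table $M_0$, and $k$ blocks of size $2C$. Split the $i$th small block at random into two halves, and let $Z_i\in\{-1,0,1\}$ be the product of the determinants of their tables. This is the DMI estimator of \cite{K20}. For i.i.d.\ draws from $U$, the Leibniz formula gives
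\[
\E Z_i=z(U):=(C!\det U)^2\in[0,1].
\]
Put $\tau=2nk\eps_n$. Averaging over the split, define
\[
P(M)=\E\Big[Q_n(M_0)\Big(1-\prod_{i=1}^k(1-Z_i)\Big)+\tau Z_1\Big].
\]

\emph{Step 3: Regret.} Let $\bar Q(M)=\E\,Q_n(M_0)$. For large $T$, it is within $3\zeta$ of $f(M/T)$. Also $\reg(\bar Q)\le\eps_n$. Indeed, given the main block and the pattern that a deviation induces on it, the reports on that block are uniformly assigned.

It therefore suffices to show that $|P-\bar Q|$ is exponentially small, uniformly in $M$. The term $\tau Z_1$ is exponentially small. It remains to bound the non-negative quantity
\[
\xi(M)=\E\Big[Q_n(M_0)\prod_i(1-Z_i)\Big].
\]
If $|\det(M/T)|\le\delta_0$, then $f(M_0/n)\le\zeta$ for every split. Hence $\xi(M)\le m\zeta e^{-rn/2}2^k\le m\zeta e^{-rn/4}$.

Otherwise, reveal the small blocks one at a time. The normalized table of the remaining tasks always has determinant at least $\delta_0/2$ in absolute value. Drawing $2C$ of these tasks with and without replacement gives laws within total variation distance $2C^2/n$. So for large $T$,
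\[
\E[Z_i\mid\text{earlier blocks}]\ge(C!\,\delta_0/2)^2-4C^2/n\ge\delta_0^2/2.
\]
Since $1-Z_i\ge0$, we get $\xi(M)\le m\zeta(1-\delta_0^2/2)^k$.

\emph{Step 4: Classical dominance.} With i.i.d.\ reports from $U$, the blocks are independent, and the expected payment is
\[
\Phi(U)=g(U)\big(1-(1-z(U))^k\big)+\tau z(U),\qquad g(U)=\E_UQ_n\ge0.
\]
It is zero for singular $U$ and positive otherwise. It remains to prove $\Phi(SU)\le\Phi(U)$. Put $\sigma=1-(\det S)^2\in[0,1]$, so that $z(SU)=(1-\sigma)z(U)$. We claim that
\begin{equation}\label{eq:g}
g(SU)\le g(U)+2n\sigma\eps_n.
\end{equation}
If $\sigma\ge1/(2n)$, this follows from $\reg(Q_n)\le\eps_n$.

Suppose $\sigma<1/(2n)\le1/4$. Hadamard's inequality gives $(\det S)^2\le\prod_a\max_bS(b,a)$, so every column of $S$ has an entry of at least $1-\sigma$. These entries lie in distinct rows. Otherwise two columns would be within $2\sigma$ in $\ell_1$, which forces $|\det S|\le2\sigma\le1/2$ and contradicts $(\det S)^2\ge3/4$. So with probability at least $1-n\sigma$, the strategy $S$ acts on all $n$ tasks as one fixed permutation of the labels, which leaves $Q_n$ unchanged. Given any other realized pattern, the expected gain is at most $\eps_n$. This proves \eqref{eq:g}.

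Finally, the function $1-(1-z)^k$ is increasing on $[0,1]$ and is at most $kz$. Therefore
\[
\Phi(SU)-\Phi(U)\le2n\sigma\eps_n\cdot kz(U)-\tau\sigma z(U)=0.\qedhere
\]
\end{proof}

\end{document}
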